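\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
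\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Deformations with maximal $p$-rank]{Deformations of Galois representations with maximal Selmer $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a self-dual, residually reducible Galois representation over $\Z_p$ which arises from a newform without complex multiplication. We prove that, among its modular deformations to $\Z_p$ of level at most $X$, the largest $p$-rank of the Bloch--Kato Selmer group is asymptotic to $\log X/\log\log X$. The same formula holds for the Tate--Shafarevich group. This gives the exact rate of growth in a theorem of Ghate and Ray, who showed that these Selmer $p$-ranks are unbounded. The proof rests on a quantitative lifting theorem, which raises the level at many small primes at the cost of boundedly many auxiliary ones.
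\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
Let $p$ be a prime. Consider a newform of even weight $k\geq2$ on $\Gamma_0(M)$ and a prime $\p|p$ of its Hecke field, with completion $\cK$. Write $V$ for the Tate twist of its $\p$-adic Galois representation whose determinant is the cyclotomic character $\chi$. A stable lattice $T\subset V$ determines the module $A=V/T$ and its Bloch--Kato Selmer group $\Sel_{\op{BK}}(A/\Q)$. The Tate--Shafarevich group is the quotient of the latter by its maximal divisible subgroup. When $\cK=\Q_p$, we call the action $\rho:\G_\Q\to\GL_2(\Z_p)$ on a basis of $T$ \emph{modular} of weight $k$ and level $M$, and denote the two groups by $\Sel(\rho)$ and $\Sh(\rho)$.

Ghate and Ray \cite[Theorem 1.1]{GR} proved that, for $p\geq5$, the dimension of $\Sel(\rho)[p]$ is unbounded as $\rho$ runs over ordinary modular representations of weight $2$. They lift a fixed reducible residual representation, and use $n$ new ramified primes to reach dimension at least $n/2-O(1)$. Their argument does not bound these primes, nor does it separate $\Sh(\rho)$ from the divisible part. It is modelled on Matsuno's construction of elliptic curves with large Tate--Shafarevich groups for small $p$ \cite{Mat}. For $p=2$, Le Hung and Li \cite{LL} obtained arbitrary Selmer ranks by raising the level. Shnidman and Weiss \cite{SW} found $p$-torsion in the Tate--Shafarevich groups of geometrically simple abelian varieties for every $p$, and Flynn and Shnidman \cite{FS} made it arbitrarily large.

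We determine how fast the $p$-rank can grow with the level. Given a modular $\rho_0$ without complex multiplication (CM) and an integer $a\geq1$, let $\cF$ be the set of modular $\rho\equiv\rho_0\pmod{p^a}$ without CM which have the weight of $\rho_0$, and which are ordinary if $\rho_0$ is. Let $\cF(X)$ consist of those of level at most $X$.

\begin{theorem}\label{main}
Let $p$ be any prime, and suppose that $\rho_0$ is reducible modulo $p$. Then, as $X\to\infty$,
\[
\max_{\rho\in\cF(X)}\dim_{\F_p}\Sh(\rho)[p]\ \sim\ \max_{\rho\in\cF(X)}\dim_{\F_p}\Sel(\rho)[p]\ \sim\ \frac{\log X}{\log\log X}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For every prime $p$ and every $N\geq2$ there is an ordinary modular $\rho:\G_\Q\to\GL_2(\Z_p)$ of weight $2$, without CM, such that
\[\dim_{\F_p}\Sh(\rho)[p]\geq N.\]
As $N\to\infty$, its level is at most $N^{(1+o(1))N}$ and has $N+O(1)$ prime factors, counted with multiplicity. Its reduction is independent of $N$. For $p\geq5$ this reduction may be the self-dual twist of any residual representation allowed in \cite[Theorem 5.7]{GR}.
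\end{corollary}

For a fixed residual semisimplification, both estimates on the level are best possible, even if the weight and the coefficient field vary (Proposition \ref{upper}). Without reducibility we have the following.

\begin{theorem}\label{general}
With no hypothesis on the reduction of $\rho_0$, as $X\to\infty$,
\[
\sqrt{\log X}\ \ll\ \max_{\rho\in\cF(X)}\dim_{\F_p}\Sh(\rho)[p]\ \leq\ (1+o(1))\frac{\log X}{\log\log X}.
\]
\end{theorem}

We do not close this gap in the irreducible case. As in \cite{GR}, the degree of the Hecke field is not controlled, so nothing is asserted about elliptic curves. No Riemann hypothesis is assumed. For $p=2,3$, the modularity theorem that we quote (Theorem \ref{FM}) depends on the preprints \cite{Ope,Zha}.

\subsection{Methodology}
The Selmer classes come from the isogeny mechanism of \cite{Mat,GR}, although we need no Iwasawa theory. A split Steinberg prime whose cyclotomic line reduces to the global stable line contributes one class. Any other ramified prime costs a bounded number of classes. We must therefore find a lift to $\Z_p$ which is Steinberg at a set $L$ of $n$ primes of size $n^{1+o(1)}$, and has very little other ramification.

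We use the trivial primes of Hamblen and Ramakrishna \cite{HR}, the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}, and the relative deformation theory of Fakhruddin, Khare and Patrikis \cite{FKP21,FKP22}. These methods remove the adjoint dual Selmer group one class at a time. The primes in $L$ may create about $n$ such classes, which is too many for our purpose. The main new step, Proposition \ref{linking}, deals with all but boundedly many of them by means of only two primes. Perturbing $\rho_0$ at these primes changes an $n\times n$ matrix of Frobenius values by triple symbols, analogous to those of R\'edei \cite{Red}. The symbols are equidistributed enough to make the matrix nearly nondegenerate.

The auxiliary primes must also have size $\exp(O(n))$. Following the principle of \cite{PTW}, we obtain the necessary form of Chebotarev's theorem from a zero density estimate, by choosing all primes so as to avoid the exceptional $L$-functions.

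\subsection{Organization}
Section \ref{s2} bounds Selmer $p$-ranks in terms of ramification. Section \ref{s3} contains the analytic and probabilistic tools. In Section \ref{s4} we prove the lifting theorem, and in Section \ref{s5} we deduce the results stated above.

\section{Selmer groups and their $p$-ranks}\label{s2}
\subsection{Galois cohomology}
The letter $S$ denotes a finite set of places of $\Q$ containing $p$ and $\infty$, and $\G_S=\op{Gal}(\Q_S/\Q)$ is the Galois group with ramification restricted to $S$. We choose a decomposition group $\G_v$ whenever a place $v$ is introduced. For a prime $\ell\neq p$, let $\sigma_\ell\in\G_\ell$ be an arithmetic Frobenius, and let $\tau_\ell$ generate the maximal pro-$p$ quotient of the inertia group $I_\ell$. We fix a generator of $\Z_p(1)$. Cochains are continuous.

Let $U$ be a finite $\G_S$-module killed by $p^i$, with Tate dual $U^*$. Local invariants take values in $\Z/p^i$. We normalize $\tau_\ell$ so that, if $\ell\equiv1\pmod{p^{i+1}}$ and $\G_\ell$ acts trivially on $U$, then
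\begin{equation}\label{tame}
\inv_\ell(f\cup g)=\pr{f(\tau_\ell)}{g(\sigma_\ell)}-\pr{f(\sigma_\ell)}{g(\tau_\ell)}.
\end{equation}
Subgroups $\cL_v\subset H^1(\G_v,U)$, for $v\in S$, define a Selmer group $H^1_\cL(U)\subset H^1(\G_S,U)$ and a dual Selmer group $H^1_{\cL^\perp}(U^*)$. We use the following facts from \cite[Chapter VIII]{NSW}.
\begin{enumerate}
\item The local invariants of a class in $H^2(\G_S,\mu_{p^i})$ sum to zero (reciprocity), and $H^3(\G_S,U)$ injects into $H^3(\G_\infty,U)$.
\item A tuple $(z_v)_{v\in S}$ of local classes comes from $H^1(\G_S,U)$ modulo $\bigoplus\cL_v$ if and only if $\sum_v\inv_v(z_v\cup g)=0$ for all $g\in H^1_{\cL^\perp}(U^*)$ (Poitou--Tate).
\item The groups $\Sh^2_S(U)$ and $\Sh^1_S(U^*)$ of classes trivial at all $v\in S$ are dual.
\item Wiles' formula holds:
\[
\frac{|H^1_\cL(U)|}{|H^1_{\cL^\perp}(U^*)|}=\frac{|H^0(\G_S,U)|}{|H^0(\G_S,U^*)|}\prod_{v\in S}\frac{|\cL_v|}{|H^0(\G_v,U)|}.
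\]
\end{enumerate}
The group $\Sel_{\op{BK}}(A/\Q)$ is cut out of $H^1(\Q,A)$ by the conditions $H^1_f(\Q_v,A)$ of \cite{BK}. For $\ell\neq p$, the condition is contained in the group of unramified classes, and equals it when $A$ is unramified \cite[Lemma 1.3.5]{Rub}. Nothing else about these conditions will be needed.

\subsection{The upper bound}
\begin{proposition}\label{upper}
Fix a semisimple $\bar\rho:\G_\Q\to\GL_2(\bar\F_p)$. Let $T$ be a lattice attached to a newform on $\Gamma_0(M)$, of any weight and with any field $\cK$, whose reduction has semisimplification $\bar\rho$. Then, with dimensions taken over the residue field,
\[
\dim\Sel_{\op{BK}}(A/\Q)[\p]\leq\sum_{\ell|M}\min\{2,v_\ell(M)\}+O_{\bar\rho}(1).
\]
For $M\leq X$ the right side is at most $(1+o(1))\log X/\log\log X$.
\end{proposition}
\begin{proof}
Let $\Sigma$ consist of $p$, $\infty$ and the primes ramified in $\bar\rho$. Let $Z$ be the space of cocycles $\G_\Q\to A[\p]$ whose class in $H^1(\Q,A)$ is Selmer. It surjects onto $\Sel_{\op{BK}}(A/\Q)[\p]$. For $\ell\notin\Sigma$, inertia acts on $A$ through its pro-$p$ quotient. Selmer classes are unramified, so $f(\tau_\ell)\in((\tau_\ell-1)A)[\p]$ for $f\in Z$. This space has dimension $2-\dim V^{I_\ell}\leq\min\{2,v_\ell(M)\}$.

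Hence the cocycles vanishing on $I_\ell$ for all $\ell\notin\Sigma$ form a subspace $Z'\subset Z$ of codimension at most the displayed sum. A composition series of $A[\p]$ filters $Z'$. The graded piece attached to a factor $U$ embeds in $Z^1(\G_\Sigma,U)$, so $\dim Z'\leq\dim Z^1(\G_\Sigma,\bar\rho)$. Finally, the sum is at most $2y+\log X/\log y$ for any $y>1$. Take $y=\log X/(\log\log X)^2$.
\end{proof}

\subsection{Steinberg primes}
Let $\rho$ be modular. We call $\ell\neq p$ a \emph{Steinberg prime} if $V|_{\G_\ell}$ is a ramified extension of $\Q_p$ by a line $V_\ell^+\simeq\Q_p(1)$. Put $T_\ell^+=T\cap V_\ell^+$. Since $H^0(\G_\ell,V)=0$, self-duality and the Euler characteristic formula give
\begin{equation}\label{vanish}
H^1(\G_\ell,V)=0.
\end{equation}

\begin{proposition}\label{lower}
Let $\rho$ be unramified outside $S$, and let $L\subset S$ consist of Steinberg primes. Let $H_L\subset H^1(\G_S,T/p)$ be the space of classes which come from $H^1(\G_\ell,T_\ell^+/p)$ at every $\ell\in L$. Then
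\[\dim\Sel(\rho)[p]\geq\dim H_L-6|S\setminus L|-2.\]
If all the $T_\ell^+/p$ equal one $\G_\Q$-stable line, then $\dim H_L\geq|L|-2$.
\end{proposition}
\begin{proof}
For $\ell\in L$, the group $H^1(\G_\ell,V_\ell^+/T_\ell^+)=\Q_\ell^\times\otimes\Q_p/\Z_p$ is divisible, while $H^1(\G_\ell,A)$ is finite by \eqref{vanish}. The map between them is therefore zero. So a class in $H_L$ which is trivial at all $v\in S\setminus L$ maps into $\Sel(\rho)[p]$. The first assertion follows, because $\dim H^1(\G_v,T/p)\leq6$ and the kernel of $H^1(\Q,T/p)\to H^1(\Q,A)$ has dimension at most $2$.

Let $U$ be the stable line. At $\ell\in L$ we have $U\simeq\mu_p$, so $\dim H^1(\G_\ell,U)-\dim H^0(\G_\ell,U)=1$. This difference is at least $1$ at $p$, at least $-1$ at $\infty$, and nonnegative elsewhere. Wiles' formula gives $\dim H^1(\G_S,U)\geq|L|-1$. This space maps to $H_L$ with kernel of dimension at most $1$.
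\end{proof}

\section{Distribution of auxiliary primes}\label{s3}
\subsection{Chebotarev's theorem for good sets}
Fix a Galois number field $K_0$, an integer $D$, and a finite set $S_0$ containing $p$, $\infty$ and the primes ramified in $K_0$. For $S\supset S_0$ put
\[
\cG_S=\op{Gal}(\Q_S/K_0),\qquad M_S=3\prod_{q\in S,\ q\neq\infty}q,\qquad \|S\|=|S|+\log\log M_S.
\]
A function on $\cG_S$ is \emph{$D$-simple} if it factors through a $p$-group quotient of order at most $D$. A \emph{$D$-coset} is a coset of $\op{Gal}(\Q_S/F)$ in $\cG_S$, where $K\subset F\subset\Q_S$ are Galois $p$-extensions of $K_0$, with $[K:K_0]\leq D$ and $F/K$ abelian of exponent at most $D$.

\begin{proposition}\label{cheb}
Let $0<\eta\leq1/4$. There is a family of finite sets $S\supset S_0$, called \emph{good}, which includes $S_0$ and has the following properties for every good $S$.
\begin{enumerate}
\item The primes $q$ for which $S\cup\{q\}$ is not good satisfy $\sum q^{-\eta}\leq(|S|+2)^{1+\eta}/\eta$.
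\item Let $\cC\subset\cG_S$ be a $D$-coset and let $Y\geq\|S\|$. There is a probability distribution on finitely many pairs $(q,\sigma_q)$, where $q\notin S$ is prime, $\log q\ll Y$, the set $S\cup\{q\}$ is good, and $\sigma_q$ is a Frobenius above $q$ with image in $\cC$, such that
\[
\bigl|\Ex\,\Phi(\sigma_q)-\op{mean}_{\cC}\Phi\bigr|\leq e^{-Y}
\]
for every $D$-simple $\Phi$ with $|\Phi|\leq1$.
\end{enumerate}
The implied constant depends only on $p,K_0,S_0,D,\eta$.
\end{proposition}
\begin{proof}
\emph{Exceptional characters.} Put $D'=D^{D+2}$. Let $\psi$ range over the irreducible characters of $\G_{K_0}$ which factor through a $p$-group of order at most $D'$. Let $d(\psi)$ be the product of the rational primes outside $S_0$ above which $\psi$ ramifies. Each value of $d(\psi)$ occurs finitely often, and the conductor of $\psi$ has norm $\ll d(\psi)^{O(1)}$.

An irreducible Artin representation with nilpotent image is cuspidal automorphic \cite[Chapter 3, Theorem 7.1]{AC}. By \cite[Theorem 1.2]{TZ}, the $L$-functions of the cuspidal representations of $\GL_r$ over $K_0$ with central character of finite order and analytic conductor at most $R$ have, in total, $\ll R^{10^7r^4(1-\sigma)}$ zeros with $\op{Re}s>\sigma$ and $|\op{Im}s|\leq1$.

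Let $\cB(\delta)$ be the set of those $d(\psi)$ for which $L(s,\psi)$ has a zero in $|s-1|\leq\delta$. For small $\delta$, the estimate shows that $\cB(\delta)$ has $O(x^{\eta/2})$ elements up to $x$. As $\delta$ decreases to $0$, these sets decrease to the empty set, because no $L(s,\psi)$ vanishes at $1$. By dominated convergence we can fix $\delta$ so that $\cB=\cB(\delta)$ satisfies $\sum_{d\in\cB}\prod_{q|d}2q^{-\eta}<1$.

\emph{Good sets.} For $1\leq t\leq2$ define
\[
\Theta_S(t)=\sum_{d\in\cB}\ \prod_{q|d,\ q\notin S}tq^{-\eta}.
\]
Put $t_i=1+(i+1)^{-\eta}$. Call $S$ good if $\Theta_S(t_i)<1$, where $i=|S\setminus S_0|$. Then $S_0$ is good. If $S$ is good, no $d\in\cB$ has all its prime factors in $S$. With $t=t_{i+1}$, termwise differentiation and convexity give
\[
\sum_{q\notin S}q^{-\eta}\bigl(\Theta_{S\cup\{q\}}(t)-\Theta_S(t)\bigr)\leq\Theta_S'(t)\leq\frac{1-\Theta_S(t)}{t_i-t_{i+1}}.
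\]
The first inequality holds also for the sum over any subset of the primes $q$: the $q$-th term is at most $q^{-\eta}\sum_{d\in\cB,\,q|d}\prod_{q'|d,\,q'\notin S\cup\{q\}}tq'^{-\eta}$, and these nonnegative quantities sum to $\Theta_S'(t)$. If $S\cup\{q\}$ is not good, the difference in parentheses is at least $1-\Theta_S(t)>0$. Since $t_i-t_{i+1}\geq\eta(i+2)^{-1-\eta}$, part (1) follows.

\emph{Equidistribution.} Let $S$ be good and let $\psi$ be unramified outside $S$. Differentiate the Hadamard expansion of $L'/L(s,\psi)$ a total of $\nu\geq1$ times at $s=2$. This gives
\[
\sum_{\fq,\ i\geq1}\psi(\op{Frob}_\fq^i)\frac{\log N\fq\,(\log N\fq^i)^\nu}{\nu!\,N\fq^{2i}}=\mathbf 1_{\psi=1}-\sum_z(2-z)^{-\nu-1},
\]
where $z$ runs over all zeros, including the trivial ones. They satisfy $\op{Re}z\leq1$ and $|z-1|>\delta$, so $|2-z|^2\geq1+\delta^2$. Also $\sum_z|2-z|^{-2}\ll\log M_S$ by \cite[Proposition 5.7]{IK}.

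The weight multiplying $\psi(\op{Frob}_\fq^i)$ is at most
\[
\log N\fq\cdot\min\{(4/5)^\nu N\fq^{-3i/4},\ 2^\nu N\fq^{-3i/2}\}.
\]
By the first bound and (1), we may discard the terms where $N\fq^i$ is not a prime $q$, or $q\in S$, or $S\cup\{q\}$ is not good, at a cost $O((4/5)^\nu|S|^2)$. By the second, we may discard those with $q>e^{4\nu}$, at a cost $O((2/e)^\nu)$. The remaining sum is $\mathbf 1_{\psi=1}+O(e^{-\kappa\nu}(\log M_S)^2)$ for a constant $\kappa>0$.

Choose one of the remaining $\fq$ with probability proportional to its weight. Then choose $\sigma_q$ uniformly in its Frobenius class, in a finite quotient of $\cG_S$ through which all $D'$-simple functions factor. Expand class averages in characters. For any constant $C$, taking $\nu$ to be a large multiple of $Y$ gives
\begin{equation}\label{equi}
\bigl|\Ex\,\Phi(\sigma_q)-\op{mean}_{\cG_S}\Phi\bigr|\leq e^{-CY}
\end{equation}
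for all $D'$-simple $\Phi$ with $|\Phi|\leq1$.

Now let $\sigma_0\in\cC$. The indicator $\mathbf 1_\cC$ is the average, over characters $\lambda$ of $\op{Gal}(F/K)$, of the functions $\sigma\mapsto\lambda(\sigma_0^{-1}\sigma)$ extended by zero outside $\sigma_0\G_K$. Each is $D^{D+1}$-simple. So \eqref{equi} applies to $\mathbf 1_\cC\Phi$ when $\Phi$ is $D$-simple. The maximal pro-$p$ quotient of $\cG_S$ has $O(|S|)$ generators by class field theory, and so do its subgroups of index at most $D$. Hence $\cC$ has measure at least $\exp(-O(|S|))$. Taking $C$ large and conditioning on $\sigma_q\in\cC$ proves (2).
\end{proof}

\subsection{Random bilinear forms}
Let $b\geq2$. For a bilinear form $\beta$ on $(\Z/p^b)^n$, let $\ker\beta$ be its left kernel, and let $d(\beta)$ be the dimension of the image of $\ker\beta$ in $\F_p^n$. Write $\mathbf e(x)=\exp(2\pi ix/p^b)$.

\begin{lemma}\label{random}
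Let $R^1,R^2$ be random bilinear forms on $(\Z/p^b)^n$, defined on a finite probability space, and let $s\geq1$. Suppose that
\[
\Bigl|\Ex\,\mathbf e\Bigl(\sum_{u=1}^2\sum_{i=1}^sR^u(x_i^u,y_i^u)\Bigr)\Bigr|\leq p^{-2bns}
\]
whenever one of the two matrices $\Xi^u=\sum_ix_i^u\otimes y_i^u$ is not symmetric modulo $p$. Then, for any fixed forms $\beta_i^u$, some outcome has $d(\beta_i^u+R^u)\ll_{p,s}1$ for all $i$ and $u$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a uniformly random alternating form on $\F_p^n$. We first show that
\begin{equation}\label{moment}
\Ex\,p^{2s\,d(\beta+p^{b-1}\Lambda)}\leq C=C(p,s)
\end{equation}
for every $\beta$. Let $P,P'\subset\F_p^n$ be the images of the left and right kernels of $\beta$ modulo $p^{b-1}$. By the Smith normal form they have the same dimension $r$. The form $\beta/p^{b-1}$ induces a pairing $\bar\beta$ on $P\times P'$. The image of $\ker(\beta+p^{b-1}\Lambda)$ lies in the left kernel $P_\Lambda$ of $\bar\beta+\Lambda$ on $P\times P'$.

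If $x_1,\dots,x_t\in P$ are independent, the functionals $\Lambda(x_i,\cdot)$ can be any functionals vanishing on all of $x_1,\dots,x_t$. Their restrictions to $P'$ are thus uniformly distributed on a space of dimension at least $t(r-t)$. So the expected number of independent $t$-tuples in $P_\Lambda$ is at most $p^{t^2}$. Every $2s$-tuple consists of linear combinations of an independent $t$-tuple with $t\leq2s$, and \eqref{moment} follows.

Now use the identity $|\ker\beta|=p^{-bn}\sum_{x,y}\mathbf e(\beta(x,y))$ to expand $\Ex\prod_{u,i}|\ker(\beta_i^u+R^u)|$. Replace each $R^u$ by $R^u+p^{b-1}\Lambda^u$, with independent copies $\Lambda^u$ of $\Lambda$. This deletes exactly the terms in which some $\Xi^u$ is not symmetric modulo $p$. By hypothesis, the expectation changes by at most $1$.

Let $\Pi\geq1$ be the product of the orders of the kernels of the $2s$ forms reduced to $(\Z/p^{b-1})^n$. It is unaffected by the replacement, and $|\ker\beta|=p^{d(\beta)}|\ker(\beta\bmod p^{b-1})|$. H\"older's inequality and \eqref{moment} now give
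\[
\Ex\bigl[\Pi\,p^{\sum_{u,i}d(\beta_i^u+R^u)}\bigr]\leq1+C\,\Ex[\Pi]\leq(C+1)\Ex[\Pi].
\]
Thus $p^{\sum d(\beta_i^u+R^u)}\leq C+1$ for some outcome.
\end{proof}

\section{Deformations with prescribed Steinberg primes}\label{s4}
\subsection{Notation and constants}
Fix $\rho_0$ and $a$ as in the introduction, with no hypothesis on the reduction. The image $\Gamma$ of $\rho_0$ is open in $\GL_2(\Z_p)$ \cite{Rib}. A quantity is \emph{bounded} if it is bounded in terms of $\rho_0$ and $a$ alone.

The letter $U$ now denotes one of three $\GL_2(\Z_p)$-modules: $T=\Z_pe_1\oplus\Z_pe_2$, the module $W$ of trace zero matrices, or $W^*=\op{Hom}(W,\Z_p)\otimes\det$. We identify $T^*$ with $T$ by the determinant, and $(W^*)^*$ with $W$. Put $U_i=U/p^i$. The Lie algebra $W$ acts on $U$, and $\pr{Yx}{y}=-\pr{x}{Yy}$ for $Y\in W$. Let
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E'=\begin{pmatrix}0&0\\1&0\end{pmatrix},
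\]
and let $H^*\in W^*$ be the coefficient of $H$. Set $e_T=e_1$, $e_W=E$ and $e_{W^*}=H^*$. All two-dimensional Galois representations in this section have determinant $\chi$.

\begin{lemma}\label{constant}
There is an integer $c\geq2$ with the following properties.
\begin{enumerate}
\item $\Gamma$ contains $1+p^cM_2(\Z_p)$, and $|H^0(\Gamma,U_i)|\leq p^c$ for all $U$ and $i$.
\item The image of $\Z_p[\Gamma]$ contains $p^c(\op{End}T\times\op{End}W\times\op{End}W^*)$.
\item Let $B>c$, let $r:\G_\Q\to\GL_2(\Z/p^B)$ be congruent to $\rho_0$ modulo $p^{c+1}$, and let $K=\Q(r)$. Let $i\leq B$, and let $\G_\Q$ act on $U_i$ through $r$. If $f\in H^1(\G_\Q,U_i)$ and $\pr{f(\G_K)}{e_{U^*}}=0$, then $p^cf=0$.
\end{enumerate}
In particular, $p^c$ kills the classes in $H^1(\G_\Q,U_i)$ which are trivial at every place.
\end{lemma}
\begin{proof}
The three modules $U\otimes\Q_p$ are absolutely irreducible and pairwise non-isomorphic. Their Lie algebra cohomology vanishes, so the groups $H^\bullet(\Gamma,U)$ are finite by Lazard's comparison theorem \cite{Laz}. We can therefore find $c_0\geq2$ satisfying (1) and (2), such that $p^{c_0}$ kills every $H^1(\Gamma,U_i)$. Take $c=2c_0$.

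In (3), taking successive $p$-th powers shows that the image of $r$ is $\Gamma$ modulo $p^B$. Since $f(\G_K)$ is $\Gamma$-stable, (2) shows that it is killed by $p^{c_0}$. So $p^{c_0}f$ is inflated from the image of $r$, and $p^cf=0$. A class trivial at every place vanishes on $\G_K$ by Chebotarev's theorem.
\end{proof}

We are free to increase $a$. Fix
\[
j=3c+1,\qquad J=5c+1,\qquad a\geq2J,\qquad b=a+j,\qquad m=b+6c+1.
\]
Let $K_0=\Q(\rho_0\bmod p)$. Choose a finite set $S_0$ containing $p$, $\infty$ and the primes ramified in $\rho_0$, so large that the classes in $\Sh^1_{S_0}(U_i)$ are trivial at every place for $i\leq J$. The same then holds for all $S\supset S_0$, and
\begin{equation}\label{sha}
p^c\Sh^1_S(U_i)=0,\qquad p^c\Sh^2_S(U_i)=0\qquad(i\leq J).
\end{equation}
A prime $\ell\notin S_0$ is \emph{special} if $\rho_0|_{\G_\ell}$ is trivial modulo $p^{2m}$ and $v_p(\ell-1)=2m$. Special primes have positive density. Throughout, $L$ is a finite set of special primes.

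Let $r$ be as in Lemma \ref{constant}(3), and let $c\leq i<B/2$. A \emph{base point of depth $i$} is an element $\theta=\theta_0^{p^i}$ of $\G_\Q$ with $r(\theta_0)=\diag(1+p^i,1)$. Every cocycle with values in $U_{i'}$, $i'\leq i$, vanishes at $\theta$. If $r(\sigma_q)=r(\theta)$, then $r(\sigma_q)=\diag(q,1)$ and $v_p(q-1)=2i$.

Finally, suppose that $\tau\in\G_\Q$ acts trivially modulo $p^J$. For $\alpha\in\Z_p[\Gamma]$, write $\alpha\equiv\sum n_\gamma\rho_0(\gamma)\pmod{p^J}$ with $n_\gamma\in\Z$, and put $\tau^\alpha=\prod(\gamma\tau\gamma^{-1})^{n_\gamma}$ in any order. Then $f(\tau^\alpha)=\alpha f(\tau)$ for every cocycle with values in $U_i$, $i\leq J$.

\subsection{Approximate lifts and local conditions}
\begin{definition}\label{approx}
An \emph{approximate lift} of precision $B\geq a$ on $S\supset S_0\cup L$ is a homomorphism $r:\G_S\to\GL_2(\Z/p^B)$, congruent to $\rho_0$ modulo $p^a$, together with lifts $r_v:\G_v\to\GL_2(\Z_p)$ of $r|_{\G_v}$ for $v\in S$, subject to the following conditions.
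\begin{enumerate}
\item For $v\in S_0$, the lift $r_v$ is $\GL_2(\Z_p)$-conjugate to $\rho_0|_{\G_v}$.
\item For $\ell\in S\setminus S_0$, we have $s_\ell:=v_p(\ell-1)\in\{2J,2m\}$. The lift $r_\ell$ has pro-$p$ image, and
\[
r_\ell(\sigma_\ell)=P_\ell\diag(\ell,1)P_\ell^{-1},\qquad r_\ell(\tau_\ell)=P_\ell(1+y_\ell E)P_\ell^{-1}
\]
for a chosen $P_\ell\in\GL_2(\Z_p)$ and $y_\ell\in p^{s_\ell}\Z_p$. For $\ell\in L$ we require $y_\ell=0$ and $P_\ell\equiv1\pmod{p^a}$.
\end{enumerate}
\end{definition}

The next lemma is a version of the local theory of \cite[\S\S3--4]{FKP21}.

\begin{lemma}\label{local}
There is a bounded $s_*\geq2m$ with the following property. For each $r_v$ as above, there are a compact set $\cY_v\ni r_v$ of homomorphisms $\G_v\to\GL_2(\Z_p)$ congruent to $r_v$ modulo $p^m$, and a saturated submodule $\cN_v\subset Z^1(\G_v,W)$ containing the coboundaries (for the action through $r_v$), such that:
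\begin{enumerate}
\item $\cN_v$ has rank $2$ if $v=\infty$, rank $4$ if $v=p$, and rank $3$ otherwise;
\item if $r'\in\cY_v$, $z\in\cN_v$ and $\nu\geq m+s_*$, then $(1+p^\nu z)r'$ is congruent modulo $p^{\nu+m}$ to a member of $\cY_v$;
\item the members of $\cY_p$ are semistable over a fixed finite extension of $\Q_p$, have the Hodge--Tate weights of $\rho_0$, and are ordinary if $\rho_0$ is;
\item for $\ell\notin S_0$, the members of $\cY_\ell$ have the form $P\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)P^{-1}$ with $P\equiv P_\ell\pmod{p^m}$.
\end{enumerate}
If $s_\ell=2m$ and $y_\ell=0$, the annihilator of $\cN_\ell$ in $H^1(\G_\ell,W_m^*)$ is given by
\begin{equation}\label{dualcond}
g(\tau_\ell)\in\Z_p\,(P_\ell\cdot H^*),\qquad\pr{P_\ell\cdot E}{g(\sigma_\ell)}=0.
\end{equation}
\end{lemma}
\begin{proof}
By conjugation, assume that $r_v=\rho_0|_{\G_v}$ or that $P_\ell=1$.

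Let $v\in S_0$. Consider the lifting ring with determinant $\chi$. At $p$, fix the Hodge--Tate weights and an extension over which the lifts are semistable, taking $\Q_p$ in the ordinary case. At a finite place the Weil--Deligne representation of $\rho_0$ is generic, by local-global compatibility. The generic fibre of the ring is therefore smooth at $r_v$, of the dimension given in (1); see \cite[Theorem 3.3.4]{Kis}, \cite[Theorem D]{All} and \cite[\S3.3]{BG}. At $\infty$ we have the smooth surface of matrices with trace $0$ and determinant $-1$.

Choose finitely many topological generators $x_i$ of $\G_v$, and use the matrices $r'(x_i)r_v(x_i)^{-1}-1$ as coordinates. Near $r_v$, the $\Z_p$-points form an analytic submanifold. Let $\cN_v$ be the lattice of integral vectors in its tangent space. The manifold is locally the graph of a function on $\cN_v$ whose value and derivative vanish at $0$. For large $s\geq m$, this function has Lipschitz constant at most $p^{-m}$ on $p^s\cN_v$. Its graph $\cY_v$ over $p^s\cN_v$ satisfies (2) when $s_*\geq s$. The characteristic polynomial of semistable Frobenius varies continuously \cite[Theorem 2.5.5]{Kis}, so increasing $s$ gives (3).

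Now let $\ell\notin S_0$ and $s=s_\ell$, so that $r_\ell\equiv1\pmod{p^s}$. Put
\[\cN_\ell=Z^1(\G_\ell,\Z_pE)\oplus\Z_p\cdot p^{-s}dE'.\]
Cocycles in the first summand take arbitrary values in $\Z_pE$ at $\sigma_\ell$ and $\tau_\ell$. The value of $p^{-s}dE'$ at $\sigma_\ell$ is a unit multiple of $E'$. So $\cN_\ell$ is saturated of rank $3$, and it contains $dE$, $dH$ and $dE'$. If $y_\ell=0$ then $dE'(\tau_\ell)=0$, and \eqref{dualcond} follows from \eqref{tame}.

Let $\cY_\ell$ consist of all $Pr''P^{-1}$ with $P\equiv1\pmod{p^m}$ and $r''=\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)\equiv r_\ell\pmod{p^{m+s}}$. Modulo $p^{\nu+m}$, the matrix $P$ commutes with $1+p^\nu z$. Twisting by the first summand changes only the entry $*$. Conjugating $r''$ by $1-uE'$ multiplies it on the left by $1+u\,dE'-u^2E'\,dE'$, where the coboundary is formed with $r''$. For $u=tp^{\nu-s}$ this realizes the twist by $tp^{-s}dE'$ modulo $p^{\nu+m}$, because $\nu\geq m+s$. This proves (2).
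\end{proof}

Put $B_*=2m+s_*$, and choose $D$ large in terms of $p$ and $B_*$. Fix $\eta$, and take good sets with respect to $K_0,S_0,D,\eta$. We assume from now on that $S_0\cup L$ is good. We say that $S$ is a \emph{small enlargement} if it is good and is obtained from $S_0\cup L$ by adding boundedly many primes $q$, each with $\log q\ll_\eta\|S_0\cup L\|$. Boundedly many applications of Proposition \ref{cheb}(2) with $Y\ll\|S\|$ preserve this property.

\begin{lemma}\label{obstruction}
Let $r:\G_S\to\GL_2(\Z/p^B)$ have lifts $r_v$ to $\Z_p$ at all $v\in S$. Suppose that $i\leq B-c$ and $p^c\Sh_S^2(W_i)=0$. Then there are a homomorphism $\tilde r:\G_S\to\GL_2(\Z/p^{B-c+i})$, congruent to $r$ modulo $p^{B-c}$, and $z_v\in Z^1(\G_v,W_i)$ such that $r_v\equiv(1+p^{B-c}z_v)\tilde r|_{\G_v}$.
\end{lemma}
\begin{proof}
A set-theoretic lift of $r$ modulo $p^{B+i}$ fails to be multiplicative by $1+p^Bo$, where $o$ is a $2$-cocycle with class in $\Sh^2_S(W_i)$. Modulo $p^{B-c+i}$ this reads $1+p^{B-c}(p^co)$. Since $p^co$ is a coboundary, the lift can be corrected to give $\tilde r$. The $z_v$ measure its difference from the $r_v$.
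\end{proof}

\subsection{The doubling method}
We need a variant of the method of \cite{KLR} which leaves each prime free to vary in a coset. Let $r:\G_S\to\GL_2(\Z/p^B)$ be congruent to $\rho_0$ modulo $p^a$, with $B>a$ and $S\supset S_0$, and put $K=\Q(r)$. Suppose given $z_v\in H^1(\G_v,W_J)$ for $v\in S$, and $\theta\in\G_\Q$ with the same image under $r$ as a base point of depth $J$, such that
\begin{equation}\label{theta}
\sum_{v\in S}\inv_v(z_v\cup g)+\pr{E}{g(\theta)}=0\qquad\text{for all }g\in H^1(\G_S,W_J^*).
\end{equation}
We will choose distinct primes $q_1,q_2,\dots$ outside $S$. Abbreviate $\sigma_{q_i},\tau_{q_i}$ to $\sigma_i,\tau_i$. Let $F_i$ be the maximal abelian extension of $K$ of exponent dividing $p^J$ which is unramified outside $S\cup\{q_1,\dots,q_i\}$. Put $\cC_1=\theta\G_{F_0}$.

If $q\notin S$ and $\sigma_q\in\cC_1$, then \eqref{theta} and Poitou--Tate give $h_q\in Z^1(\G_{S\cup\{q\}},W_J)$ with class $z_v$ at each $v\in S$ and with $h_q(\tau_q)=E$. Fix such a cocycle for every pair $(q,\sigma_q)$. Write $h_i=h_{q_i}$ and $u=1-p^c$.

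\begin{lemma}\label{doubling}
There is a rule assigning to the first $i$ choices a coset $\cC_{i+1}\subset\cC_i$ of $\G_{F_i}$, with the following property. If $\sigma_i\in\cC_i$ for all $i\leq|W_J|+1$, then for some $i<t\leq|W_J|+1$ the cocycle $h=h_t-uh_i$ vanishes at $\sigma_i$ and $\sigma_t$. It has class $p^cz_v$ at $v\in S$, and $h(\tau_i),h(\tau_t)\in\Z_pE$.
\end{lemma}
\begin{proof}
Put $Z_i=h_i(\sigma_i)$. By Lemma \ref{constant}(2), choose $\alpha_i\in\Z_p[\Gamma]$ with
\[
\alpha_iE=p^cu^{-1}Z_i\ \text{ in }W_J,\qquad\pr{E}{\alpha_iy}=-p^c\pr{Z_i}{y}\ \text{ for }y\in W_J^*.
\]
Set $\cC_{i+1}=\sigma_i\tau_i^{\alpha_i}\G_{F_i}$. It lies in $\cC_i$, because $F_{i-1}$ is unramified at $q_i$.

Let $t>i$. Then $\sigma_t\in\cC_{i+1}$, so $h_i(\sigma_t)=Z_i+\alpha_iE=u^{-1}Z_i$. For $g\in H^1(\G_{S\cup\{q_i\}},W_J^*)$, reciprocity for $(h_t-h_i)\cup g$ gives
\[
\pr{h_t(\sigma_i)-Z_i}{g(\tau_i)}=\pr{E}{g(\sigma_t)-g(\sigma_i)}=\pr{E}{\alpha_ig(\tau_i)}=-p^c\pr{Z_i}{g(\tau_i)}.
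\]
The value $g(\tau_i)$ is arbitrary by Poitou--Tate, since $\Sh^1_S(W_J)$ is trivial at $q_i$. Hence $h_t(\sigma_i)=uZ_i$. It remains to choose $i<t$ with $Z_i=Z_t$.
\end{proof}

\begin{proposition}\label{precision}
Suppose that $r$ is an approximate lift of precision $B$ on a small enlargement $S$, where $b+3c\leq B\leq B_*$. Then there is an approximate lift of precision $B+1$ on a small enlargement containing $S$, which agrees with $r$ modulo $p^b$ and has the same $P_\ell$ for $\ell\in L$.
\end{proposition}
\begin{proof}
By \eqref{sha}, Lemma \ref{obstruction} with $i=J$ gives $\tilde r$ and $(z_v)$. Let $K=\Q(\tilde r)$. By Lemma \ref{constant}(3), the functionals $g\mapsto\pr{E}{g(\xi)}$, for $\xi\in\G_K$, include $p^c$ times every functional on $H^1(\G_S,W_J^*)$. Multiplying a base point of depth $J$ by a suitable $\xi$, we obtain \eqref{theta} for the tuple $(p^cz_v)$.

Choose the $q_i$ by Proposition \ref{cheb}, and take $h$ from Lemma \ref{doubling}. Its class at $v\in S$ is $p^{2c}z_v$. Put
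\[r'=(1+p^{B-3c}h)\tilde r\bmod p^{B+1},\]
which is defined because $J>3c$. At $v\in S$, it differs from $r_v$ by a coboundary, so it lifts to a conjugate of $r_v$. At $\ell\in L$ the coboundaries in $W_J$ are zero, and we keep $r_\ell$. At each of the two new primes, $r'(\sigma_q)=\diag(q,1)$ and $r'(\tau_q)\in1+p^b\Z_pE$, as Definition \ref{approx} requires.
\end{proof}

\subsection{Controlling the primes of $L$}
For an approximate lift on $S$, for $U\in\{T,W^*\}$ and for $i\leq\min\{B,m\}$, let $\cZ_i(U)$ be the group of $\varphi\in Z^1(\G_S,U_i)$ such that
\[
\varphi(\tau_\ell)\in\Z_p\,P_\ell e_U,\qquad\pr{\varphi(\sigma_\ell)}{P_\ell e_{U^*}}=0\qquad\text{for all }\ell\in L.
\]

\begin{proposition}\label{linking}
There is an approximate lift of precision $b+3c$ on a small enlargement such that $p^{b-1}\cZ_b(T)$ and $p^{b-1}\cZ_b(W^*)$ have bounded order.
\end{proposition}
\begin{proof}
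Put $S=S_0\cup L$. Galois actions are through $\rho_0$ unless stated otherwise.

\emph{Step 1: coordinates.} Choose a finite set $\Omega\subset\G_\Q$, independent of $L$, such that evaluation on $\Omega$ is injective on each of the three groups $Z^1(\G_{S_0},U_b)$. Consider the cocycles $f\in Z^1(\G_S,U_b)$ which vanish on $\Omega$ and on $\G_v$ for $v\in S_0$, and which satisfy $f(\tau_\ell)=t_\ell e_U$ for $\ell\in L$. Their vectors $(t_\ell)$ form a subgroup of bounded index in $(\Z/p^b)^L$. Indeed, the Poitou--Tate obstruction to prescribing the ramification at $L$ lies in the dual of $\Sh^1_{S_0}(U_b^*)$, and the vanishing conditions have bounded index.

By Nakayama's lemma there is $L'\subset L$, with $|L\setminus L'|$ bounded, such that all three subgroups project onto $(\Z/p^b)^{L'}$. Choose cocycles $f_x^U$ as above, linear in $x\in(\Z/p^b)^{L'}$, with $f_x^U(\tau_\ell)=x_\ell e_U$ for $\ell\in L'$. When $U\in\{T,W^*\}$ is understood, write $f_x=f_x^U$ and $g_y=f_y^{U^*}$.

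\emph{Step 2: triple symbols.} Apply the doubling construction to $\rho_0$ modulo $p^{b+3c}$, with $z_v=0$ and with $\theta$ a base point of depth $J$. Let $\sigma_q\in\cC_1$. Then $f_x\bmod p^j$ vanishes on $\G_q$, and $h_q$ vanishes on $\G_\ell$ for $\ell\in L$. The trilinear map $(Y,v,w)\mapsto\pr{Yv}{w}$ therefore defines a $3$-cocycle $h_q\cup f_x\cup g_y$, with values in $\mu_{p^j}$, which vanishes identically on $\G_v$ for every $v\in S\cup\{q\}$. In particular it is trivial at $\infty$, so it equals $d\zeta_q$ for a $2$-cochain $\zeta_q$ on $\G_{S\cup\{q\}}$. Define
\[
[h_q,f_x,g_y]=\sum_{v\in S\cup\{q\}}\inv_v(\zeta_q|_{\G_v})\in\Z/p^j.
\]
By reciprocity this is independent of $\zeta_q$, and hence bilinear in $x,y$.

Suppose that $q_1,\dots,q_{t-1}$ have been chosen, with $2\leq t\leq|W_J|+1$. Draw $(q,\sigma_q)$ from the distribution of Proposition \ref{cheb} on $\cC_t$. Independently draw $(Y_\ell)\in W_j^L$ uniformly. For $U\in\{T,W^*\}$ and $i<t$, define forms with values in $\Z/p^b$ by
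\begin{align*}
R^U(x,y)&=p^a\sum_{\ell\in L}\inv_\ell(Y_\ell f_x\cup g_y)+p^{a+c}[h_q,f_x,g_y],\\
\beta_i^U(x,y)&=\sum_{\ell\in L}\pr{f_x(\tau_\ell)}{g_y(\sigma_\ell)}-up^{a+c}[h_i,f_x,g_y].
\end{align*}

\emph{Step 3: equidistribution.} We verify the hypothesis of Lemma \ref{random}, with $s=t-1$. Take vectors $x_i^U,y_i^U$ for which $\Xi^T$ or $\Xi^{W^*}$ is not symmetric modulo $p$. The pairing $U\times U^*\to W^*$ sending $(v,w)$ to $Y\mapsto\pr{Yv}{w}$ defines
\[
\omega=\sum_{U,i}f^U_{x_i^U}\cup f^{U^*}_{y_i^U}\in Z^2(\G_S,W_j^*).
\]
The part of $\sum R^U(x_i^U,y_i^U)$ which involves $Y_\ell$ is $p^a\inv_\ell(Y_\ell\cup\omega)$. If the class of $\omega$ is nontrivial at some $\ell\in L$, averaging over $Y_\ell$ gives zero by local duality.

Otherwise the class of $\omega$ lies in $\Sh_S^2(W_j^*)$. By \eqref{sha}, $p^c\omega=d\psi$ for a $1$-cochain $\psi$ on $\G_S$. Then $p^ch_q\cup\omega=-d(h_q\cup\psi)$. On $\G_\ell$, for $\ell\in L$, the cochain $h_q\cup\psi$ is zero. On $\G_v$, for $v\in S_0$, it is the product of a coboundary and a cocycle. On $\G_q$, the cochain $\psi$ is an unramified cocycle. So \eqref{tame} shows that the expectation to be bounded is $\Ex\,\Phi(\sigma_q)$, where
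\[\Phi(\sigma)=\mathbf e\bigl(-p^a\pr{E}{\psi(\sigma)}\bigr).\]
We have
\begin{equation}\label{heis}
\psi(\sigma\xi)=\psi(\sigma)+\sigma\psi(\xi)-p^c\omega(\sigma,\xi).
\end{equation}
The $4s$ cocycles occurring in $\omega$ are homomorphisms on $\G_K$ modulo $p^j$. On their common kernel, $\psi$ is a homomorphism, and $\Phi$ is right invariant under its kernel. This last group is subnormal of bounded $p$-power index in $\cG_S$. Its normal core also has bounded $p$-power index, so $\Phi$ is $D$-simple by our choice of $D$.

By \eqref{heis}, $\Phi(\sigma\xi)=\Phi(\sigma)\Phi(\xi)$ for $\sigma\in\cC_t$ and $\xi\in\G_{F_{t-1}}$. We exhibit such a $\xi$ with $\Phi(\xi)\neq1$. For $\ell,\ell'\in L'$ and $\alpha,\alpha'\in\Z_p[\Gamma]$, put $\xi_1=\tau_\ell^\alpha$ and $\xi_2=\tau_{\ell'}^{\alpha'}$, and define $\xi$ by $\xi_1\xi_2=\xi_2\xi_1\xi$. It is a commutator in $\G_K$, so it fixes $F_{t-1}$. Equation \eqref{heis} gives
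\[
\pr{E}{\psi(\xi)}=-p^c\sum_U\Bigl(\Xi^U_{\ell\ell'}\pr{E\alpha e_U}{\alpha'e_{U^*}}-\Xi^U_{\ell'\ell}\pr{E\alpha'e_U}{\alpha e_{U^*}}\Bigr).
\]
We choose $\alpha,\alpha'$ by Lemma \ref{constant}(2).
\begin{itemize}
\item If $\Xi^T_{\ell\ell'}-\Xi^T_{\ell'\ell}$ is a unit, let $\alpha=\alpha'$ kill $W$ and $W^*$ and send $e_1$ to $p^ce_2$. Note that $\pr{Ee_2}{e_2}=1$.
\item If $\Xi^{W^*}_{\ell\ell'}$ is a unit, let $\alpha$ kill $T$ and $W$ and act by $p^c$ on $W^*$. Let $\alpha'$ kill $T$ and $W^*$ and send $E$ to $p^cE'$. Note that $\pr{EH^*}{E'}=-1$.
\end{itemize}
One of these cases occurs, and in each $\pr{E}{\psi(\xi)}$ is a unit times $p^{3c}$. This is nonzero modulo $p^j$. Thus $\Phi$ has mean zero on $\cC_t$.

In Proposition \ref{cheb} take $Y=2bs|L|\log p+\|S\cup\{q_1,\dots,q_{t-1}\}\|$. Then Lemma \ref{random} applies. We choose $q_t$, together with a tuple $(Y_\ell)$, so that $d(\beta_i^U+R^U)$ is bounded for both $U$ and all $i<t$. The first prime $q_1$ is supplied directly by Proposition \ref{cheb}.

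\emph{Step 4: the lift.} Take $i<t$ and $h=h_t-uh_i$ from Lemma \ref{doubling}. Let $(Y_\ell)$ and $R^U$ be those chosen with $q_t$, and lift each $Y_\ell$ to $W$. Noting that $a+c+J=b+3c$, set
\[
r=(1+p^{a+c}h)\rho_0\bmod p^{b+3c},\qquad P_\ell=1+p^aY_\ell\quad(\ell\in L).
\]
This is an approximate lift on $S\cup\{q_i,q_t\}$. At $\ell\in L$, both $r|_{\G_\ell}$ and $r_\ell$ are trivial modulo $p^{b+3c}$. The other places are checked as in Proposition \ref{precision}.

Let $\cZ'\subset\cZ_b(U)$ consist of those $\varphi$ which vanish on $\Omega$ and on $\G_v$ for $v\in S_0\cup\{q_i,q_t\}$, and for which there is an $x$ with $\varphi(\tau_\ell)=P_\ell f_x(\tau_\ell)$ for all $\ell\in L$. This subgroup has bounded index. For $\varphi\in\cZ'$, the cocycle $\varphi-f_x$ modulo $p^a$ is unramified outside $S_0$ and vanishes on $\Omega$. Hence $\varphi\equiv f_x\pmod{p^a}$.

Regarded as a cochain for the action through $\rho_0$, the function $\varphi$ satisfies $d\varphi=-p^{a+c}h\cup f_x$. So for every $y$,
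\[\varphi\cup g_y+p^{a+c}(\zeta_{q_t}-u\zeta_{q_i})\]
is a $2$-cocycle with values in $\mu_{p^b}$. Its first term vanishes at $S_0\cup\{q_i,q_t\}$. At $\ell\in L$ we have $\pr{\varphi(\sigma_\ell)}{P_\ell g_y(\tau_\ell)}=0$, and $P_\ell$ acts as $1+p^aY_\ell$ modulo $p^b$. Thus \eqref{tame} gives
\[
\inv_\ell(\varphi\cup g_y)=\pr{f_x(\tau_\ell)}{g_y(\sigma_\ell)}+p^a\inv_\ell(Y_\ell f_x\cup g_y).
\]
The restrictions of $\zeta_{q_t}$ to $\G_{q_i}$ and of $\zeta_{q_i}$ to $\G_{q_t}$ are unramified cocycles, so they have invariant zero. Reciprocity now says that $(\beta_i^U+R^U)(x,y)=0$ for all $y$. Since $p^{b-1}\varphi$ depends only on $x\bmod p$, we get $|p^{b-1}\cZ'|\leq p^{d(\beta_i^U+R^U)}$, which is bounded.
\end{proof}

\subsection{Reducing the dual Selmer group}
Consider an approximate lift of precision $B_*$ on $S$. For $i\leq m$, take the images of the $\cN_v$ in $H^1(\G_v,W_i)$ as local conditions. Denote the Selmer and dual Selmer groups by $\Sel_i$ and $\Sel_i^*$.

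\begin{lemma}\label{balance}
If $1\leq i\leq m$ and $p^i\Sel_m=0$, then $p^{i+2c}\Sel_m^*=0$.
\end{lemma}
\begin{proof}
For any $\nu\leq m$, the module $\cN_v/p^\nu$ embeds in $Z^1(\G_v,W_\nu)$ and contains the coboundaries. The local factor in Wiles' formula is therefore $p^{\nu(\op{rank}\cN_v-3)}$, and the product of these factors is $1$. If $\cX_\nu$ is the group of cocycles with class in $\Sel_\nu$, it follows that
\[|\cX_\nu|=p^{3\nu}|\Sel_\nu^*|/|H^0(\G_S,W_\nu^*)|.\]
Saturation gives $\cX_m[p^i]\simeq\cX_i$. The group $p^i\cX_m$ consists of coboundaries, so it has at most three generators, and it is killed by $p^{m-i}$. Thus $|\cX_m|\leq p^{3(m-i)}|\cX_i|$, whence $|\Sel_m^*|\leq p^c|\Sel_i^*|$. The natural map $\Sel_i^*\to\Sel_m^*[p^i]$ has kernel of order at most $p^c$, by Lemma \ref{constant}(1). So $\Sel_m^*[p^i]$ has index at most $p^{2c}$.
\end{proof}

\begin{proposition}\label{kill}
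There is an approximate lift of precision $B_*$ on a small enlargement such that $p^{m-c-1}\Sel_m^*=0$ and $p^{b-1}\cZ_b(T)$ has bounded order.
\end{proposition}
\begin{proof}
Start with Proposition \ref{linking}, and apply Proposition \ref{precision} until the precision is $B_*$. This leaves $r\bmod p^b$ and the $P_\ell$, $\ell\in L$, unchanged. Each added prime enlarges $\cZ_b(U)$ by an index at most $|U_b|$, so $p^{b-1}\cZ_b(U)$ remains bounded. Since $\cZ_m(W^*)[p^b]\simeq\cZ_b(W^*)$, the group $\cZ_m(W^*)$ has boundedly many cyclic factors of order at least $p^b$. By \eqref{dualcond}, $\Sel_m^*$ is a subquotient of it. Hence $|p^b\Sel_m^*|$ is bounded. It suffices to show that we can decrease this order by adding one prime whenever $p^{m-c-1}\Sel_m^*\neq0$.

Choose $g\in\Sel_m^*$ of order at least $p^{m-c}$. Lemma \ref{balance} gives $f\in\Sel_m$ of order at least $p^{m-3c}$. Let $K=\Q(r)$. A group is not a union of two proper subgroups, so Lemma \ref{constant}(3) yields $\xi\in\G_K$ such that $\pr{E}{g(\xi)}$ has order at least $p^{m-2c}$ and $H^*(f(\xi))$ has order at least $p^{m-4c}$. Let $\theta$ be a base point of depth $m$. By Proposition \ref{cheb}, choose $q$ so that $r$, $f$ and $g$ take the same values at $\sigma_q$ as at $\theta\xi$. Add $q$ to $S$, with $P_q=1$ and $y_q=0$.

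Let $\Sel'$ be the new dual Selmer group. For $g'\in\Sel'$, write $g'(\tau_q)=tH^*$. Reciprocity for $f\cup g'$ gives $tH^*(f(\sigma_q))=0$, so $t$ takes at most $p^{4c}$ values. The classes with $t=0$ form the kernel of $g'\mapsto\pr{E}{g'(\sigma_q)}$ on the old group $\Sel_m^*$. On $p^b\Sel_m^*$ this functional has image of order at least $p^{m-2c-b}=p^{4c+1}$. Therefore $|p^b\Sel'|\leq p^{4c}\cdot p^{-4c-1}|p^b\Sel_m^*|$.
\end{proof}

\subsection{The lifting theorem}
We quote the odd, regular case of the Fontaine--Mazur conjecture. It is \cite[Theorem 1.0.4]{Pan} for $p\geq5$, which incorporates work of Skinner--Wiles, Kisin and others. It was completed for $p=3$ in \cite{Zha} and for $p=2$ in \cite{Ope}.

\begin{theorem}\label{FM}
A continuous, irreducible, odd representation $\G_\Q\to\GL_2(\bar\Q_p)$ which is finitely ramified, and de Rham at $p$ with distinct Hodge--Tate weights, arises up to twist from a cuspidal eigenform.
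\end{theorem}

\begin{theorem}\label{lift}
Let $L$ be a finite set of special primes such that $S_0\cup L$ is good. There are a small enlargement $S$ and a representation $\rho\in\cF$, unramified outside $S$, such that:
\begin{enumerate}
\item the level of $\rho$ is a bounded multiple of $\prod_{\ell\in S\setminus S_0}\ell$;
\item every $\ell\in L$ is a Steinberg prime, and $T_\ell^+/p=\F_pe_1$;
\item the corank of $\Sel(\rho)$ is bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r$ and $S$ from Proposition \ref{kill}, and fix the $\cY_v$ and $\cN_v$. Choose $S'\supset S$ so that the classes in $\Sh^1_{S'}(W_m^*)$ are trivial at every place. Then $p^c\Sh^2_{S'}(W_m)=0$. At $v\in S'\setminus S$, let $\cY_v$ consist of the unramified lifts of $r\bmod p^m$, and let $\cN_v$ consist of the unramified cocycles. Lemma \ref{local}(2) holds for them, and $\Sel_m^*$ is unchanged.

We now iterate as in \cite{FKP21}. Suppose that $r$ is given modulo $p^B$, with $B\geq B_*$, and has lifts $r_v\in\cY_v$ for all $v\in S'$. Lemma \ref{obstruction} with $i=m$ gives $\tilde r$ and $(z_v)$. The tuple $(p^{m-c-1}z_v)$ annihilates $\Sel_m^*$. By Poitou--Tate there is $h\in Z^1(\G_{S'},W_m)$ with
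\[w_v:=h|_{\G_v}-p^{m-c-1}z_v\in\cN_v/p^m\qquad(v\in S').\]
The homomorphism $(1+p^{B+1-m}h)\tilde r$ modulo $p^{B+1}$ restricts to $(1+p^{B+1-m}w_v)r_v$. By Lemma \ref{local}(2), it again has lifts in all the $\cY_v$. It agrees with $r$ modulo $p^{B+1-m}$, so $W_m$ is unchanged and the process converges. The limit $\rho$ is congruent to the initial $r$ modulo $p^m$, and $\rho|_{\G_v}\in\cY_v$ for $v\in S'$. In particular $\rho$ is unramified outside $S$.

The image of $\rho$ is $\Gamma$ and its determinant is $\chi$. Theorem \ref{FM} and Lemma \ref{local}(3) show that $\rho\in\cF$. At $\ell\in S\setminus S_0$, it is an extension of $1$ by $\chi$. This extension is ramified, since Frobenius eigenvalues $\ell$ and $1$ would contradict Deligne's bound. So $\ell$ is a Steinberg prime and divides the level exactly once. At $v\in S_0\setminus\{p,\infty\}$ the Swan conductor depends only on $\rho\bmod p$, and at $p$ the conductor is bounded by Lemma \ref{local}(3). This proves (1), and Lemma \ref{local}(4) gives (2).

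Let $\varphi\in Z^1(\G_S,T)$, for the action through $\rho$. By \eqref{vanish}, its restriction to $\G_\ell$, for $\ell\in L$, is the coboundary of a vector of $V$. It thus takes values in $T_\ell^+$. Consequently the free $\Z/p^b$-module $Z^1(\G_S,T)/p^b$ embeds in $\cZ_b(T)$, and its rank is bounded. This rank is at least $\dim H^1(\G_S,V)$, which is at least the corank of $\Sel(\rho)$.
\end{proof}

\section{Main results}\label{s5}
We first prove a more precise form of the lower bound.

\begin{theorem}\label{aux}
Suppose that $\rho_0$ is reducible modulo $p$. There is $C=C(\rho_0,a)$ such that, for every $\epsilon>0$ and all sufficiently large $n$, some $\rho\in\cF$ has the following properties:
\begin{enumerate}
\item its level is at most $n^{(1+\epsilon)n}$ and has at most $n+C$ prime factors, counted with multiplicity;
\item $\Sel(\rho)$ has corank at most $C$, and $\dim\Sh(\rho)[p]\geq n-C$.
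\end{enumerate}
\end{theorem}
\begin{proof}
Conjugate $\rho_0$ so that $\F_pe_1$ is stable. Assume that $\epsilon\leq1$, and take $\eta=\epsilon/8$ and $y=n^{1+\epsilon/2}$. There are $\gg y/\log y$ special primes up to $y$. Let $S$ be good, with $|S\setminus S_0|<n$. By Proposition \ref{cheb}(1), the number of $q\leq y$ which lie in $S$, or for which $S\cup\{q\}$ is not good, is
\[\ll_\epsilon y^\eta n^{1+\eta}\leq n^{1+3\epsilon/8}=o(y/\log y).\]
We can therefore choose, one at a time, a set $L$ of $n$ special primes up to $y$ such that $S_0\cup L$ is good.

Apply Theorem \ref{lift}. Since $\|S_0\cup L\|\ll n$, the logarithm of the level is at most $n\log y+O_\epsilon(n)$, which gives (1). The set $S\setminus L$ has bounded size, so Proposition \ref{lower} gives $\dim\Sel(\rho)[p]\geq n-O(1)$. Finally, $\dim\Sh(\rho)[p]$ is $\dim\Sel(\rho)[p]$ minus the corank, and the corank is bounded.
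\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\epsilon<1$, apply Theorem \ref{aux} with $n=\lfloor(1-\epsilon)\log X/\log\log X\rfloor$. The resulting level is at most $X$ when $X$ is large. This gives the lower bound for $\Sh$. Proposition \ref{upper} gives the upper bound for $\Sel$, and $\dim\Sh(\rho)[p]\leq\dim\Sel(\rho)[p]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{aux} and Proposition \ref{upper}, we need only one residually reducible, ordinary $\rho_0$ of weight $2$ without CM. For $p=2$ and $p=3$, take the Tate modules of $X_0(15)$ and $X_0(14)$ respectively.

Let $p\geq5$. Let $\beta:\G_\Q\to\F_p^\times$ be odd and unramified at $p$, with $\beta^2\neq1$, and let $\bar\rho=\left(\begin{smallmatrix}\bar\chi\beta^2&*\\0&1\end{smallmatrix}\right)$ be indecomposable. Ghate and Ray \cite[\S5]{GR} show that such $\bar\rho$ exist, and that each lifts to $\GL_2(\Z_p)$, with determinant $\chi\tilde\beta^2$, as the representation of an ordinary eigenform of weight $2$. Here $\tilde\beta$ is the Teichm\"uller lift. Their lift has nontrivial unipotent inertia at some prime other than $p$, so it does not have CM. Its twist by $\tilde\beta^{-1}$ is the required $\rho_0$.
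\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The upper bound is Proposition \ref{upper}. For the lower bound take $\eta=1/4$, and let $\theta$ be a base point of depth $m$ for $\rho_0\bmod p^{2m+1}$. We construct good sets $S_i=S_0\cup\{\ell_1,\dots,\ell_i\}$. By Proposition \ref{cheb}, choose $\ell_i$ with $\log\ell_i\ll\|S_{i-1}\|$, such that $\rho_0\bmod p^{2m+1}$ and all cocycles in $Z^1(\G_{S_{i-1}},T_2)$ take the same values at $\sigma_{\ell_i}$ as at $\theta$. Then $\ell_i$ is special, and these cocycles vanish on $\G_{\ell_i}$. The inequality $\log M_{S_n}\ll n(n+\log\log M_{S_n})$ implies that $\log M_{S_n}\ll n^2$.

By Poitou--Tate there is $f_i\in H^1(\G_{S_i},T_2)$ which is trivial at every place of $S_{i-1}$ and has $f_i(\tau_{\ell_i})=e_1$. It is also trivial at $\ell_t$ for $t>i$. Reciprocity for $f_i\cup f_i$ gives $2\pr{e_1}{f_i(\sigma_{\ell_i})}=0$ in $\Z/p^2$. So $f_i\bmod p$ takes values in $\F_pe_1$ on $\G_{\ell_i}$.

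Apply Theorem \ref{lift} to $L=\{\ell_1,\dots,\ell_n\}$. The classes $f_i\bmod p$ lie in $H_L$, and their ramification shows that they are independent. Proposition \ref{lower} and the bound on the corank give $\dim\Sh(\rho)[p]\geq n-O(1)$. The level of $\rho$ is $\exp(O(n^2))$, which proves the theorem.
\end{proof}

\end{document}
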